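\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{remarks}{{\flushleft {\bf Remarks.}}}{}
\numberwithin{equation}{section}
\newcommand{\bbr}{\mathbb R}

\title{From convexity to particle and kinetic flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the flocking theorem of Ha and Tadmor for the kinetic Cucker-Smale (C-S) model. We show that once the velocity fluctuations are multiplied by a suitable growing exponential, the mean of \emph{every} convex function of them is non-increasing. A single family of convex functions then yields both the decay of energy and the contraction of the velocity support. No maximum is differentiated and no Gronwall argument is needed. One further integration gives exponential flocking for all heavy-tailed kernels, at the particle and kinetic levels together.
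\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Birds, fish and mobile agents can settle on a common velocity although each of them only reacts to the others. In the model of Cucker and Smale \cite{CS} this \emph{flocking} is produced by pairwise averaging of velocities, with a weight that weakens with distance. Ha and Tadmor \cite{HT} introduced its \emph{kinetic description},
\begin{equation}\label{eq:kin}
\begin{gathered}
\partial_t f+v\cdot\nabla_x f+\lambda\nabla_v\cdot\big(fL[f]\big)=0,\qquad x,v\in\bbr^d,\\
L[f]:=\int_{\bbr^{2d}} r(x,y)(v_*-v)f(y,v_*,t)\,dv_*dy,\qquad
r(x,y)=\frac{A}{(1+|x-y|^2)^{\beta}},
\end{gathered}
\end{equation}
where $\lambda,A>0$ and $\beta\ge0$. Let $M$ and $u_c$ denote the mass and the mean velocity of the initial datum $f_0\geq 0$. Their main theorem, \cite[Theorem 4.1]{HT}, states that for compactly supported $f_0$ the energy of fluctuations, $\Lambda(t):=\int|v-u_c|^2f\,dvdx$, satisfies
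\begin{equation}\label{eq:HT}
\Lambda(t)\le C\Lambda(0)\times
\begin{cases}
e^{-\kappa_4t^{1-4\beta}},&0\le\beta<\frac14,\\[2pt]
(1+t)^{-\kappa_5},&\beta=\frac14 .
\end{cases}
\end{equation}

The decay is now known to be exponential for all $\beta\le\frac12$. Ha and Liu \cite{HL} obtained this for particles by means of a Lyapunov functional. Carrillo, Fornasier, Rosado and Toscani \cite{CFRT} obtained it for \eqref{eq:kin}, using particle approximations and stability in a distance between measures. The shortest proofs we know follow one of two routes. The first combines two separate estimates: a maximum principle, which limits the spread of the support, and the energy identity, which is turned into a differential inequality for $\Lambda$; see \cite[Section 4.1]{Tad} for the discrete version. The second derives differential inequalities for the size of the support in $x$ and in $v$ \cite{TT,PRT,Shv}. These sizes are only Lipschitz in time, so one has to select extremal trajectories and justify the differentiation of a maximum along them.

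Our proof replaces these estimates by one computation, carried out in Section \ref{sec:particle} for a \emph{particle description} that allows a continuum of particles. Let $\varphi(t)$ be the weakest interaction in the flock at time $t$. We observe that the rescaled fluctuations
\[
w=e^{\lambda M\int_0^t\varphi(s)ds}\,(v-u_c)
\]
again obey an averaging law, now with the weight $r-\varphi\ge0$. Hence the mean of any convex function of $w$ is non-increasing. For the function $(|w|-R)_+^2$, the choice $R=0$ \emph{is} the energy estimate, and the choice $R=\max|w(0)|$ \emph{is} the contraction of the support. Only continuously differentiable functions of time are differentiated, and the only inequality used in the computation is that a convex function lies above its tangent planes.

In Section \ref{sec:kinetic} we deduce the main result, Theorem \ref{thm:main}. Its first part contains \eqref{eq:HT}, with $2\beta$ in place of $4\beta$, and rests only on Lemma \ref{lem:H} and Corollary \ref{cor:H}. Its second part is exponential flocking for $\beta\le\frac12$. Section \ref{sec:hydro} records the consequences for the \emph{hydrodynamic description}.

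The flocking statements are known, and our contribution is their proof. Its ingredients also have a history. That convex functions decrease under averaging is the $H$-theorem for Markov processes \cite{Mor,Wil}. For the C-S model it appears in Markou \cite[Section 4]{Mar}, for the unscaled velocities, where it bounds moments but carries no rate. Splitting off the smallest weight is Doeblin's idea, and related contraction estimates are used for flocking in \cite{Tad,Cot,HR}. Testing with $(|w|-R)_+^2$ is Stampacchia's truncation. Closest in spirit is the work of Shvydkoy \cite{Shv26}, who contracts the velocity support of weak solutions by constructing time-dependent barriers, for rough and possibly non-symmetric kernels. What we add is the rescaling that puts the decay rate inside the $H$-theorem, so that one monotone quantity controls both the energy and the support. We have not found this formulation in the literature.

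\section{A particle description of flocking}\label{sec:particle}

\subsection{Ensembles of C-S particles}
We label the particles by the points $z$ of a compact metric space $K$. It carries a Borel measure $\mu$ of full support and total mass $M\in(0,\infty)$. A \emph{C-S ensemble} is a pair of maps $X,V:[0,\infty)\times K\to\bbr^d$, continuous together with their time derivatives, such that
\begin{equation}\label{eq:CS}
\dot X=V,\qquad \dot V=\lambda\int_K r(X,X_*)(V_*-V)\,d\mu_* .
\end{equation}
A star denotes evaluation at the label of integration $z_*$. The $N$-particle C-S system is the case $K=\{1,\dots,N\}$ with weights $1/N$. In this section $r$ is any continuous kernel with
\[
r(x,y)=r(y,x)\ge\psi(|x-y|),\qquad \psi>0\ \text{ continuous and non-increasing.}
\]
The initial state enters through
\[
u_c:=\frac1M\int_K V(0)\,d\mu,\qquad R_0:=\max_K|V(0)-u_c|,\qquad D_0:=\max_{K\times K}|X(0)-X_*(0)|.
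\]
We measure the fluctuations and the interaction by
\[
\Lambda(t):=\int_K|V-u_c|^2d\mu,\qquad \varphi(t):=\min_{K\times K}r(X,X_*),\qquad \theta(t):=\lambda M\int_0^t\varphi(s)\,ds .
\]
Since $K$ is compact, $\varphi$ is continuous, $\theta$ is $C^1$, and we may differentiate under the integral sign.

\subsection{Convex functions of the fluctuations}
The whole proof rests on the following lemma.

\begin{lemma}[Rescaled $H$-theorem]\label{lem:H}
Let $(X,V)$ be a C-S ensemble and set $W:=e^{\theta(t)}(V-u_c)$. Then for every convex $H\in C^1(\bbr^d)$, the integral $\int_KH(W)\,d\mu$ is non-increasing in time.
\end{lemma}

\begin{proof}
Write $r$ for $r(X,X_*)$. The right side of the equation for $V$ has zero $\mu$-integral, because its integrand is odd under $z\leftrightarrow z_*$. Thus $\int_K V d\mu\equiv Mu_c$ and $\int_K W d\mu=0$. It follows that $MW=-\int_K(W_*-W)\,d\mu_*$, and so
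\begin{equation}\label{eq:W}
\dot W=\lambda\int_K r\,(W_*-W)\,d\mu_*+\lambda\varphi MW=\lambda\int_K(r-\varphi)(W_*-W)\,d\mu_* .
\end{equation}
Now $r-\varphi\ge0$, and $\nabla H(W)\cdot(W_*-W)\le H(W_*)-H(W)$ by convexity. Therefore
\[
\frac{d}{dt}\int_KH(W)\,d\mu\le\lambda\iint_{K\times K}(r-\varphi)\big(H(W_*)-H(W)\big)\,d\mu_*d\mu=0,
\]
the last integrand being odd as well.
\end{proof}

\begin{corollary}[Energy, velocities and interaction]\label{cor:H}
For all $t\ge0$,
\begin{equation}\label{eq:decay}
\Lambda(t)\le\Lambda(0)e^{-2\theta(t)},\qquad \max_K|V(t)-u_c|\le R_0e^{-\theta(t)} .
\end{equation}
Consequently,
\begin{equation}\label{eq:D}
|X-X_*|\le D(t):=D_0+2R_0\int_0^te^{-\theta(s)}ds\qquad\text{and}\qquad \varphi(t)\ge\psi(D(t)).
\end{equation}
\end{corollary}

\begin{proof}
Apply the lemma to $H(w)=(|w|-R)_+^2$, which is convex and $C^1$ for every $R\ge0$. The choice $R=0$ is the first bound in \eqref{eq:decay}. For $R=R_0$ the integral of $H(W)$ vanishes at $t=0$, hence at all times. Since $H(W)\geq0$ is continuous and $\mu$ has full support, $|W|\le R_0$ on $K$. This is the second bound, and integrating it in time gives \eqref{eq:D}.
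\end{proof}

\subsection{Exponential flocking}
For \eqref{eq:HT} it will suffice to note that $D(t)\le D_0+2R_0t$. Keeping the factor $e^{-\theta}$ in \eqref{eq:D} gives more. The criterion below, and the use of the primitive of $\psi$, go back to Ha and Liu \cite{HL}.

\begin{theorem}\label{thm:exp}
Let $(X,V)$ be a C-S ensemble. Assume that $\lambda M\int_{D_0}^{D_\infty}\psi(s)\,ds=2R_0$ for some finite $D_\infty$, as is always the case when $\int_0^\infty\psi=\infty$. Then, with $\gamma:=\lambda M\psi(D_\infty)$,
\begin{equation}\label{eq:exp}
|X-X_*|\le D_\infty,\qquad |V-u_c|\le R_0e^{-\gamma t},\qquad \Lambda(t)\le\Lambda(0)e^{-2\gamma t}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:D} we have $\dot D=2R_0e^{-\theta}$ and $\lambda M\psi(D)\le\dot\theta$. Hence
\[
\lambda M\int_{D_0}^{D(t)}\psi(s)\,ds=\int_0^t\lambda M\psi(D)\dot D\,d\tau\le2R_0\int_0^t\dot\theta e^{-\theta}d\tau\le2R_0 .
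\]
Thus $D(t)\le D_\infty$ and $\theta(t)\ge\gamma t$, and Corollary \ref{cor:H} gives \eqref{eq:exp}.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item For $N$ particles and $\psi(s)=A(1+s^2)^{-\beta}$, $\beta\le\frac12$, this gives the bounded diameter and the alignment of velocities in \cite[Theorem 2.1]{HT}. The constants do not depend on $N$, and the rate is exponential also at $\beta=\frac12$.
\item One may instead take for $H$ the squared distance to the convex hull of the initial fluctuations. Then $W$ never leaves that hull, and $2R_0$ can be replaced throughout by the diameter of the initial velocities.
\end{enumerate}
\end{remarks}

\section{From particle to kinetic flocking}\label{sec:kinetic}

\subsection{Kinetic solutions as ensembles}\label{subsec:ens}
By a \emph{classical solution} of \eqref{eq:kin} we mean a non-negative $C^1$ solution on $t\geq0$ that is continuous in time with values in $L^1\big((1+|v|)\,dvdx\big)$. The last condition serves to make $L[f]$ well defined and continuous, and the solutions considered in \cite{HT} satisfy it. Only the initial datum $f_0\not\equiv0$ is assumed to have compact support.

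The usual method of characteristics turns such a solution into an ensemble. Since $r$ and $\nabla_xr$ are bounded, the field $(v,\lambda L[f])$ is $C^1$ in $(x,v)$ and grows at most linearly, locally uniformly in time. It therefore has a global flow $(X,V)(t,z)$, $z\in\bbr^{2d}$. By \eqref{eq:kin} and Liouville's formula, $f(X,V,t)\det\nabla_z(X,V)=f_0(z)$. Hence, with $K:=\operatorname{supp}f_0$ and $d\mu:=f_0\,dz$,
\begin{equation}\label{eq:push}
\int_{\bbr^{2d}}g(x,v)f(x,v,t)\,dvdx=\int_Kg(X,V)\,d\mu\qquad\text{for all continuous }g .
\end{equation}
Applied to the integral defining $L[f]$, this shows that the characteristic equations are \eqref{eq:CS}. So $(X,V)$ is a C-S ensemble with $\psi(s)=A(1+s^2)^{-\beta}$, it carries $K$ onto $\operatorname{supp}f(\cdot,t)$, and our two definitions of $M$, $u_c$ and $\Lambda$ agree.

\subsection{Time-asymptotic behavior}
We can now prove the main result.

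\begin{theorem}\label{thm:main}
Let $f$ be a classical solution of \eqref{eq:kin} with compactly supported initial datum. Fix any $\kappa\ge\max\{1+2D_0^2,\,8R_0^2\}$ and set $c:=2\lambda AM\kappa^{-\beta}$.

(i) For all $\beta\geq0$ and $t\ge0$,
\begin{equation}\label{eq:main}
\Lambda(t)\le\Lambda(0)\exp\Big(-c\int_0^t(1+s)^{-2\beta}ds\Big).
\end{equation}
In particular, \eqref{eq:HT} holds. For $0<\beta\le\frac14$ it holds with any prescribed $\kappa_4,\kappa_5>0$, and with $C$ depending only on these, $c$ and $\beta$. For $\beta=0$ it holds with $\kappa_4=2\lambda AM$ and $C=1$.

(ii) If $\beta\le\frac12$, then the $x$-support of $f$ has diameter at most $D_\infty$, its $v$-support lies within $R_0e^{-\gamma t}$ of $u_c$, and $\Lambda(t)\le\Lambda(0)e^{-2\gamma t}$. Here $D_\infty$ and $\gamma>0$ are as in Theorem \ref{thm:exp}.
\end{theorem}

\begin{proof}
We have $1+D(t)^2\le1+(D_0+2R_0t)^2\le\kappa(1+t)^2$. By \eqref{eq:D}, $\varphi(t)\ge A\kappa^{-\beta}(1+t)^{-2\beta}$, and the first bound in \eqref{eq:decay} becomes \eqref{eq:main}. For $0<\beta\le\frac14$ the integral in \eqref{eq:main} grows like $t^{1-2\beta}$, which outgrows every multiple of $t^{1-4\beta}$ and of $\log(1+t)$. For $\beta=0$ it equals $t$. This proves (i). Part (ii) is Theorem \ref{thm:exp}, since $\int_0^\infty\psi=\infty$ for $\beta\le\frac12$.
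\end{proof}

\begin{remarks}
\begin{enumerate}
\item The constants in \cite{HT} are expressed through a number
\[
\kappa_3\ge\max\{1+12\zeta_0^2,\,12(\eta_0+J_0/M)^2\},
\]
where $\zeta_0=\max_K|x|$, $\eta_0=\max_K|v|$ and $J_0^2=M\int|v|^2f_0$. Since $D_0\le2\zeta_0$ and $R_0\le\eta_0+|u_c|\le\eta_0+J_0/M$, we may take $\kappa=\kappa_3$. Thus for $0<\beta\le\frac14$ we recover the rates stated there, with no further dependence on the data.
\item For $\beta=0$ the right side of \eqref{eq:W} vanishes, so $\Lambda(t)=\Lambda(0)e^{-2\lambda AMt}$ exactly and our $\kappa_4$ is optimal. The formula for $\kappa_4$ printed in \cite{HT} gives $1$ in this case. It omits the factor $2\lambda AM$, which is needed when $2\lambda AM<1$.
\end{enumerate}
\end{remarks}

\section{From kinetic to hydrodynamic flocking}\label{sec:hydro}

Let $f$ be as in Theorem \ref{thm:main}. Its density, velocity and internal energy are given by $\rho=\int f\,dv$, $\rho u=\int vf\,dv$ and $\rho e=\frac12\int|v-u|^2f\,dv$. The hydrodynamic functional of \cite[Section 5]{HT} is
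\[
\Gamma(t):=\int_{\bbr^{2d}}\Big(\frac12|u(x)-u(y)|^2+e(x)+e(y)\Big)\rho(x)\rho(y)\,dydx .
\]
Expanding the squares, we find $\Gamma=\frac12\iint|V-V_*|^2d\mu_*d\mu=M\Lambda$. Moreover, $u(x)$ is an average of velocities in the support of $f$, and $2\rho e\le\int|v-u_c|^2f\,dv$. Hence \eqref{eq:decay} gives
\[
\Gamma(t)\le\Gamma(0)e^{-2\theta(t)},\qquad\text{and}\qquad |u-u_c|\le R_0e^{-\theta(t)},\quad e\le\tfrac12R_0^2e^{-2\theta(t)}\quad\text{where }\rho>0 .
\]
The first bound is the estimate of \cite[Theorem 5.1]{HT} for the moments of a kinetic solution. All three decay exponentially when $\beta\le\frac12$. We make no claim about solutions of the moment equations that do not come from a kinetic density.

\section{Epilogue: flocking as an $H$-theorem}

Equation \eqref{eq:W} separates the interaction into two parts. The uniform part, $\varphi$, shrinks all fluctuations by the same factor $e^{-\theta}$ and does nothing else. The remainder, $r-\varphi$, only averages them, and averaging cannot increase the mean of a convex function. From this point of view the decay of energy and the maximum principle are one statement, tested against two functions. The choice $H(w)=|w|^p$ gives the same rate $e^{-\theta}$, with constant one, in every $L^p(\mu)$, $1<p<\infty$.

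The argument uses the symmetry of $r$, and it gives decay only through the lower bound on $\varphi$. For non-symmetric kernels and for data without compact support we refer to \cite{Shv26} and \cite{Mar}, respectively.

\end{document}
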